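\documentclass[twoside,a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem*{theovide}{Theorem}
\newtheorem{theosec}{Theorem}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Small cancellation and asphericity by ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with explicit constants, of Coulon's small cancellation
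and asphericity theorems for rotation families. Both follow from one ping-pong
argument in a graph.
\end{abstract}

\tableofcontents

\section*{Introduction}

Suppose that a cone is glued to an aspherical space along an aspherical
subspace. In \cite{Cou11}, R.~Coulon found small cancellation conditions which
make the result aspherical, with hyperbolic fundamental group. This article
gives a simpler proof of his theorems. Here is a typical application.

\begin{theovide}[cf.\ Th.~\ref{lattices}]
Let $G$ be a uniform lattice of $SU(n,1)$ which meets $SO(n,1)$ in a uniform
lattice. For a suitable finite index subgroup $G'$ of $G$, and
$H'=G'\cap SO(n,1)$, coning off $\HH_n(\R)/H'$ in $\HH_n(\C)/G'$ yields a
classifying space for $G'/\nc{H'}$.
\end{theovide}

The general framework is due to M.~Gromov \cite{Gro03}. A group $G$ acts on a
$\delta$-hyperbolic space $X$ and permutes a family of pairs $(Y_i,H_i)$, where
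$Y_i$ is a quasi-convex subset and $H_i$ a subgroup preserving it. The overlap
of two of the subsets is bounded by $\Delta$, and the non-trivial elements of
the $H_i$ move every point by at least $\rho$. We write $N$ for the subgroup
generated by the $H_i$, and $\dot X$ for the space $X$ with a cone glued along
each $Y_i$. The problem is to understand $\bar X=\dot X/N$.

\medskip
The proof in \cite{Cou11}, which builds on \cite{DelGro08}, establishes local
hyperbolicity by means of ultra-limits, then applies a Cartan--Hadamard theorem
for orbifolds and a version of Rips' theorem. The orbifolds are removed in
\cite{Cou14}. A second approach builds $N$ in infinitely many stages, using
Gromov's windmills. In this way F.~Dahmani, V.~Guirardel and D.~Osin proved
that $N$ is a free product \cite{DGO17}; their proof was shortened in
\cite{BDDKPS} with the help of projection complexes, following \cite{CMM21}.
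The work closest to ours is that of C.~Abbott, D.~Berlyne, G.~Mangioni, T.~Ng
and A.~Rasmussen \cite{ABMNR}. They prove that the quotient of a coned-off
graph is hyperbolic by bending and lifting polygons, a method which comes from
\cite{DHS21,CM22}. For this they construct a projection complex and invoke the
shortening result of \cite{CM22}, which in turn relies on the windmills of
\cite{CMM21}.

\medskip
We also use a coned-off graph and lift configurations from its quotient.
However we need no Cartan--Hadamard theorem, projection complex or windmill,
because a fundamental domain for $N$ can be written down in one step. Each
$H_i$ fixes a vertex of the graph. We choose a fundamental domain for $H_i$
whose complement is hidden behind this vertex, as seen from a base point. The
choice is made so that any two complements are nested or disjoint. The maximal
ones are then the sets of a ping-pong in the sense of Klein, as for a Schottky
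group. This argument makes no use of hyperbolicity. To our knowledge it is new.

\medskip
Section~\ref{sec:hyp} introduces the graph and derives its two relevant
properties from the quasi-convexity of its balls. Section~\ref{sec:pp} contains
the ping-pong. Section~\ref{sec:cone} compares the graph with $\dot X$. In
Section~\ref{sec:sc} we deduce the two main results of \cite{Cou11}, in the
following form.

\begin{theovide}[cf.\ Th.~\ref{main}]
Let $G$ act properly by isometries on a geodesic, simply connected,
$\delta$-hyperbolic space $X$. Let $(Y_i,H_i)_{i\in I}$ be a rotation family
with strongly quasi-convex subsets $Y_i$, such that
\[
\frac\delta\rho\leq 10^{-4}\quad\text{and}\quad\frac\Delta\rho\leq 10^{-2}.
\]
Then $\bar X$ is simply connected and hyperbolic, and $\bar G=G/N$ acts on it
properly by isometries. If $I/G$ is finite and the actions of $G$ on $X$ and of
$H_i$ on $Y_i$ are co-compact, then $\bar X/\bar G$ is compact and $\bar G$ is
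a hyperbolic group.
\end{theovide}

\begin{theovide}[cf.\ Th.~\ref{asph}]
If in addition $X$ and the $Y_i$ are contractible, then so is $\bar X$. No
co-compactness is required here.
\end{theovide}

The second theorem follows from the decomposition of $N$ as a free product,
known as the Cohen--Lyndon property \cite{CL63,Sun}. This route to asphericity
is known for Dehn fillings: see N.~Petrosyan and B.~Sun \cite[Th.~4.2]{PS}.

\paragraph{Remark:} In \cite{Cou11} the small cancellation constants are not
explicit, and for asphericity they depend on the dimension of $X$. Ours do not.
On the other hand, the proof given there yields a hyperbolicity constant for
$\bar X$ which is independent of the (large) radius of the cones. This
refinement, which matters for Burnside groups, is not part of the statement of
the theorem and we do not recover it.

\medskip
Section~\ref{sec:ex} treats the application to lattices, along the lines of
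\cite{Cou11}. Throughout the article, the results we quote are general facts of
metric geometry, homotopy theory and linear groups. None of them concerns small
cancellation or the hyperbolicity of a cone-off.

\section{Hyperbolic spaces}\label{sec:hyp}

We write $|x-x'|$ for the distance between two points of a metric space $X$,
$\dist$ for the infimal distance between subsets, and $Y^{+\alpha}$ for the set
of points $x$ with $\dist(x,Y)\leq\alpha$. The empty set has diameter $0$. The
space $X$ is $\delta$-hyperbolic if any four points satisfy
\[
|x-z|+|y-t|\leq\max\big\{|x-y|+|z-t|,\ |y-z|+|t-x|\big\}+2\delta .
\]
This is the usual inequality on Gromov products. If $X$ is also geodesic, each
side of a geodesic triangle lies within $4\delta$ of the union of the other two
\cite[Chap.~1]{CDP90}. The same then holds for quadrilaterals, with $8\delta$.
A length space which is quasi-isometric to a hyperbolic length space is
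hyperbolic, with a constant depending only on the constants involved
\cite[Section~3]{Vai05}.

\subsection{Quasi-convexity}

Let $X$ be geodesic and $\delta$-hyperbolic. A subset $Y$ is
\emph{$\alpha$-quasi-convex} if $Y^{+\alpha}$ contains all geodesics with
endpoints in $Y$. It is \emph{strongly quasi-convex} if any two of its points
are joined inside $Y$ by a concatenation of three geodesics of $X$, the first
and the last of length at most $10\delta$. Such a set is path-connected and
$10\delta$-quasi-convex, and this is all that we shall use.

A \emph{projection} onto a non-empty subset $Y$ is a map $p:X\to Y$ such that
$|x-p(x)|\leq\dist(x,Y)+1$ for all $x$. The next estimate is standard.

\begin{lemm}\label{proj}
Assume that $\delta\leq1$ and that $Y$ is $10\delta$-quasi-convex. For every
geodesic $[x,x']$ of $X$,
\[
|p(x)-p(x')|\leq\diam\big([x,x']\cap Y^{+20\delta}\big)+72 .
\]
\end{lemm}

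\begin{proof}
We may assume that $|p(x)-p(x')|\geq56$. Let $u$ be a point of $[p(x),p(x')]$
at distance at least $28$ from both ends. It is within $8\delta$ of a point $w$
of $[p(x),x]\cup[x,x']\cup[x',p(x')]$, and $\dist(w,Y)\leq18\delta$. If $w$
were on $[p(x),x]$, we would have
\[
|x-w|+|w-p(x)|\leq\dist(x,Y)+1\leq|x-w|+19,
\]
hence $|u-p(x)|\leq27$. Likewise $w$ is not on $[x',p(x')]$. Thus $w$ belongs
to $[x,x']\cap Y^{+20\delta}$. Applying this to the two points at distance $28$
from the ends gives the result, since $2(28+8)=72$.
\end{proof}

\subsection{Graph of a collection of subsets}

\begin{defi}\label{graph}
Let $(Y_i)_{i\in I}$ be a collection of non-empty subsets of a geodesic space
$X$, and let $L>0$. For $x\in X$ put $Y_x=\{x\}$. The graph $\Gamma_L$ has
vertex set $V=X\sqcup I$, and two distinct vertices $v,w$ are adjacent when
$\dist(Y_v,Y_w)<L$.
\end{defi}

This graph is connected. Its edges have length $1$ and its metric is denoted by
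$d$. For the rest of this section, $X$ is $\delta$-hyperbolic with
$\delta\leq1$, the $Y_i$ are $10\delta$-quasi-convex, $L=40$, and
\begin{equation}\label{Delta}
\Delta=\sup_{i\neq j}\ \diam\big(Y_i^{+20\delta}\cap Y_j^{+20\delta}\big)
\end{equation}
(with $\Delta=0$ if $I$ has fewer than two elements).

The graph $\Gamma_L$ is a variant of B.~Farb's coned-off graph \cite{Far98}.
Statements like Propositions~\ref{hypgraph} and~\ref{bgi} are known: see
\cite{KR14} for the first one and \cite[Section~2]{ABMNR} for the second. We
deduce both from the following lemma. Its proof restores quasi-convexity by
thickening, a device also used in \cite{DGO17}.

\paragraph{Notation:} For a vertex $v$ and an integer $n\geq0$, let
$U_n(v)\subset X$ be the union of the sets $Y_w$ with $d(v,w)\leq n$. By
definition of the edges,
\begin{equation}\label{next}
d(v,w)\leq n+1\iff\dist\big(Y_w,U_n(v)\big)<40 .
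\end{equation}

\begin{lemm}\label{balls}
Every set $U_n(v)$ is $18$-quasi-convex.
\end{lemm}

\begin{proof}
This is true for $U_0(v)=Y_v$. Assume it for $U_n(v)$, and let $W$ be the set
of points at distance less than $40$ from $U_n(v)$. Two points of $W$ are
joined inside $W$ by three consecutive geodesics, the middle one having its
ends in $U_n(v)$. Hence $W$ is $8$-quasi-convex. By \eqref{next}, $U_{n+1}(v)$
is the union of the sets $Y_w$ which meet $W$; in particular it contains $W$.
Two points of $U_{n+1}(v)$ are therefore joined by three consecutive geodesics,
each with both ends in $W$ or in one of these $Y_w$. They lie within $10$ of
$U_{n+1}(v)$, so this set is $18$-quasi-convex.
\end{proof}

\begin{prop}\label{hypgraph}
The subset $X$ of $\Gamma_L$ is $4$-hyperbolic for the metric $d$.
\end{prop}

\begin{proof}
We first show that a point $z$ on a geodesic $[x,y]$ of $X$ satisfies
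\begin{equation}\label{rough}
d(x,z)+d(z,y)\leq d(x,y)+3 .
\end{equation}
This is clear if $d(x,z)\leq1$. Otherwise put $n=d(x,y)$ and $k=d(x,z)-2$.
Since $z$ is within $18$ of $U_n(x)$, we have $0\leq k\leq n$ by \eqref{next}.
The sets $U_k(x)$ and $U_{n-k}(y)$ have a common point $c$. Considering a
triangle with vertices $x,y,c$, we see that $z$ is within $22$ of one of these
sets. By \eqref{next} it cannot be the first one. Hence $d(z,y)\leq n-k+1$,
which is \eqref{rough}.

Now take a geodesic quadrilateral of $X$ with consecutive vertices $x,y,z,t$.
Either $[x,y]$ comes within $8$ of $[z,t]$ or, being connected, it contains a
point within $8$ of both $[y,z]$ and $[t,x]$. So two opposite sides contain
points $a,b$ with $|a-b|\leq16$, whence $d(a,b)\leq1$. After a cyclic
permutation of the vertices we may assume that $a\in[x,y]$ and $b\in[z,t]$.
Then \eqref{rough} gives
\begin{align*}
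d(x,z)+d(y,t)&\leq d(x,a)+d(b,z)+d(y,a)+d(b,t)+2\\
&\leq d(x,y)+d(z,t)+8 .\qedhere
\end{align*}
\end{proof}

\begin{prop}[Bounded geodesic image]\label{bgi}
Let $i\in I$ and let $p$ be a projection onto $Y_i$. If $(v_0,\dots,v_n)$ is a
geodesic of $\Gamma_L$ avoiding the vertex $i$, then
\[
\diam p\big(Y_{v_0}\cup\dots\cup Y_{v_n}\big)\leq3\Delta+808 .
\]
\end{prop}

\begin{proof}
Put $a=d(v_0,i)$ and $b=d(v_n,i)$. We cut the sequence into consecutive blocks.
The initial block consists of the $v_k$ with $k\leq a-2$, and the final block
of the other $v_k$ with $n-k\leq b-2$. Either may be empty. Since $n\leq a+b$,
at most three vertices remain, and each of them forms a block. We now apply
Lemma~\ref{proj} three times.
\begin{itemize}
\item The sets $Y_{v_k}$ of the initial block lie in $U_{a-2}(v_0)$. This set
is $18$-quasi-convex and, by \eqref{next}, at distance at least $40$ from
$Y_i$. Geodesics between its points miss $Y_i^{+20\delta}$, so its image by $p$
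has diameter at most $72$. The final block is similar.
\item Each $p(Y_{v_k})$ has diameter at most $\Delta+72$, because $v_k\neq i$.
\item The sets $p(Y_{v_k})$ and $p(Y_{v_{k+1}})$ are at distance at most
$40+72$.
\end{itemize}
There are at most four transitions between blocks. The diameter is thus at most
$2\cdot72+3(\Delta+72)+4\cdot112$.
\end{proof}

\section{Rotation groups acting on a graph}\label{sec:pp}

In this section $\Gamma$ is an arbitrary connected graph, with vertex set $V$
and metric $d$, on which a group $G$ acts by automorphisms. For each vertex $v$
we are given a subgroup $H_v$ fixing $v$, with $H_{gv}=gH_vg^{-1}$ for all
$g\in G$. These subgroups generate a normal subgroup $N$. We call $v$
\emph{regular} if $H_v$ is trivial.

\subsection{Angles and shadows}

\begin{defi}
Let $x,y\in V\setminus\{v\}$. The angle $\angle_v(x,y)$ is the least number of
geodesics avoiding $v$ whose concatenation joins $x$ to $y$. It is $0$ if
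$x=y$, and infinite if there is no such concatenation.
\end{defi}

Angles at $v$ satisfy the triangle inequality, and $\angle_v(x,y)>1$ means that
every geodesic from $x$ to $y$ passes through $v$. In the whole section we make
the following assumption, a form of the spinning condition of \cite{CMM21}.

\paragraph{Condition (R):} For all distinct vertices $v,x$ and all
$h\in H_v\setminus\{1\}$, we have $\angle_v(x,hx)>8$.

\medskip
Let $\Pi(u,x)$ be the finite set of vertices which lie on every geodesic from
$u$ to $x$, endpoints included. If $w$ lies on some geodesic from $u$ to $x$,
then any geodesic from $u$ to $w$ followed by any geodesic from $w$ to $x$ is a
geodesic. In this case
\begin{equation}\label{split}
\Pi(u,x)\subset\Pi(u,w)\cup\Pi(w,x),\quad
\text{with equality if and only if }w\in\Pi(u,x).
\end{equation}
For $x\neq v$, let $s_v(x)$ be the vertex of $\Pi(v,x)\setminus\{v\}$ closest
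to $v$. We think of it as the direction of $x$ seen from $v$. The map $s_v$
commutes with $H_v$, and $\angle_v(x,s_v(x))\leq1$.

Fix a regular vertex $o$ and write $\|x\|=d(o,x)$. Let $v\neq o$. By (R), the
group $H_v$ acts freely on $V\setminus\{v\}$, and each orbit contains at most
one vertex $x$ with $\angle_v(o,x)\leq4$. We choose a set
$E_v\subset V\setminus\{v\}$ which contains all such vertices and meets each
orbit exactly once.

\begin{defi}
The shadow of a vertex $v\neq o$ is
$D_v=\{x\neq v\mid s_v(x)\notin E_v\}$. We put $D_o=\emptyset$, and denote by
$T$ the set of vertices which belong to no shadow.
\end{defi}

\begin{lemm}\label{shadow}
Let $v$ be a vertex.
\begin{enumerate}
\item Each $H_v$-orbit in $V\setminus\{v\}$ has exactly one point outside
$D_v$.
\item If $x\in D_v$, then $\angle_v(o,x)\geq4$, and so $v\in\Pi(o,x)$. In
particular $o\in T$.
\item If $v,w\in\Pi(o,x)$ and $\|v\|<\|w\|$, then $x\in D_v$ if and only if
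$w\in D_v$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $v\neq o$. The first point holds because $s_v$ commutes with
$H_v$. If $x\in D_v$, then $\angle_v(o,s_v(x))\geq5$, which gives the second
point. For the third, \eqref{split} shows that $w\in\Pi(v,x)$, and then that
$\Pi(v,x)=\Pi(v,w)\cup\Pi(w,x)$. Hence $s_v(x)=s_v(w)$.
\end{proof}

\begin{lemm}\label{partition}
The set $V\setminus T$ is the disjoint union of the shadows $D_v$ with
$v\in T$.
\end{lemm}

\begin{proof}
Let $x\notin T$. The vertices whose shadow contains $x$ belong to $\Pi(o,x)$,
so their distances to $o$ are distinct. Let $v$ be the closest one. All the
others lie in $D_v$ by Lemma~\ref{shadow}(3), hence not in $T$. It remains to
see that $v\in T$. If $v\in D_u$, then $u\in\Pi(o,v)\subset\Pi(o,x)$ and
$\|u\|<\|v\|$. Thus $x\in D_u$ by Lemma~\ref{shadow}(3), contrary to the choice
of $v$.
\end{proof}

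\subsection{A fundamental domain}

Let $x\notin T$. There is a unique $v\in T$ with $x\in D_v$, and a unique
$h\in H_v$ with $hx\notin D_v$. We call the passage from $x$ to $hx$ a
\emph{reduction} at $v$.

\begin{lemm}\label{reduction}
A reduction does not increase the distance to $o$. Starting from any vertex,
finitely many reductions lead to $T$.
\end{lemm}

\begin{proof}
We have $\|hx\|\leq\|v\|+d(v,x)=\|x\|$. Suppose that $hx\notin T$, and let
$u\in T$ be the vertex with $hx\in D_u$. Note that $u\neq v$. It is enough to
prove that
\[
\big(\|hx\|,\ \#\Pi(o,hx),\ d(u,hx)\big)<\big(\|x\|,\ \#\Pi(o,x),\ d(v,x)\big)
\]
in the lexicographic order. If $\|hx\|=\|x\|$, then $v$ lies on a geodesic from
$o$ to $hx$, and \eqref{split} gives
\[
\Pi(o,hx)\subset\Pi(o,v)\cup h\,\Pi(v,x).
\]
The right-hand side has $\#\Pi(o,x)$ elements. So either the second coordinate
decreases, or it is unchanged and $v\in\Pi(o,hx)$. In the latter case $u$ and
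$v$ both belong to $\Pi(o,hx)$. If $\|u\|<\|v\|$, Lemma~\ref{shadow}(3) would
give $v\in D_u$, whereas $v\in T$. Hence $\|u\|>\|v\|$ and the third coordinate
decreases.
\end{proof}

\begin{theo}\label{pingpong}
The set $T$ meets each $N$-orbit in exactly one vertex, and this vertex
minimises the distance to $o$ in its orbit. The group $N$ is the free product
of the $H_v$ with $v\in T$. The stabiliser in $N$ of any vertex $x$ is $H_x$.
\end{theo}

\begin{proof}
Let $F$ be the subgroup generated by the $H_v$ with $v\in T$. By
Lemma~\ref{reduction}, $V=FT$. Hence every $H_w$ is conjugate by an element of
$F$ to a subgroup of $F$, and $F=N$.

Let $v\in T$. By Lemmas~\ref{shadow}(1) and~\ref{partition}, a non-trivial
element of $H_v$ maps into $D_v$ the set $T\setminus\{v\}$ and every $D_w$ with
$w\in T\setminus\{v\}$. Consider a product $g=h_1\cdots h_m$ with $m\geq1$,
$h_k\in H_{v_k}\setminus\{1\}$, $v_k\in T$ and $v_k\neq v_{k+1}$. Then
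\[
g\big(T\setminus\{v_m\}\big)\subset D_{v_1}.
\]
As $o$ is regular, $o\neq v_m$, so $go\neq o$. This proves that $N$ is the free
product. If $m\geq2$, we also have $gv_m=h_1\cdots h_{m-1}v_m\in D_{v_1}$.
Therefore $x$ and $gx$ can both lie in $T$ only if $m=1$ and $x=v_1$. Thus $T$
meets each orbit once, and the stabiliser of $x\in T$ is $H_x$. The latter
statement extends to all vertices by conjugation. Finally, each vertex reduces
to the point of $T$ in its orbit, and reductions do not increase the distance
to $o$.
\end{proof}

\subsection{Lifting four points}

We write $\bar x$ for the image of $x$ in $V/N$, and
$\bar d(\bar x,\bar y)=\min_{g\in N}d(x,gy)$. The next proof uses the bending
idea of \cite{DHS21,CM22}.

\begin{prop}\label{lift}
Any four $N$-orbits of regular vertices have representatives $x_1,\dots,x_4$
such that $d(x_k,x_l)=\bar d(\bar x_k,\bar x_l)$ for all $k,l$.
\end{prop}

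\begin{proof}
Choose representatives which minimise the sum of the six distances, and suppose
for instance that $d(x_1,x_2)>\bar d(\bar x_1,\bar x_2)$. We apply the previous
construction with $o=x_1$.

Consider a reduction from $x_2$ to $hx_2$, at a vertex $v$. Since $v$ is not
regular, it is none of the $x_k$. Join two indices $k,l$ when
$\angle_v(x_k,x_l)\leq1$, and let $S\subset\{1,2,3,4\}$ be the connected
component of $2$. As $\angle_v(x_1,x_2)\geq4$, we have $1\notin S$. Replace
$x_k$ by $hx_k$ for every $k\in S$. The only distances which may change are
those with $k\in S$ and $l\notin S$. For such a pair the geodesics from $x_k$
to $x_l$ pass through $v$, so
\[
d(hx_k,x_l)\leq d(x_k,v)+d(v,x_l)=d(x_k,x_l).
\]
We can thus perform a reduction of $x_2$ without moving $x_1$ and without
increasing any of the six distances. After finitely many such steps $x_2$ lies
in $T$, and $d(x_1,x_2)=\bar d(\bar x_1,\bar x_2)$ by Theorem~\ref{pingpong}.
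The sum has decreased, a contradiction.
\end{proof}

\section{Cone-off over a metric space}\label{sec:cone}

We recall the construction used in \cite{Cou11} and check its elementary
properties. The radius $r_0$ is any positive number.

\subsection{Definition}

The cone $C(Y)$ over a metric space $Y$ is $Y\times[0,r_0]$, with
$Y\times\{0\}$ collapsed to a point called the \emph{apex}. The distance $D$
between $(y,r)$ and $(y',r')$ is given by the hyperbolic law of cosines
\cite[Prop.~I.5.9]{BH99}, which we write as
\begin{equation}\label{cone}
\sinh^2\frac D2=\sinh^2\frac{r-r'}2+\sinh r\,\sinh r'\,\sin^2\frac\theta2,
\qquad\theta=\min\Big\{\pi,\frac{|y-y'|}{\sinh r_0}\Big\}.
\end{equation}
In particular $|r-r'|\leq D\leq r+r'$, and the complement of the apex is
homeomorphic to $Y\times(0,r_0]$.

Let $(Y_i)_{i\in I}$ be a collection of non-empty subsets of a geodesic space
$X$. The \emph{cone-off} $\dot X$ is the union of $X$ and the cones $C(Y_i)$,
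where $(y,r_0)\in C(Y_i)$ is identified with $y$. A \emph{link} is a pair of
points of $X$, or of one cone, and its length is their distance in that space.
A \emph{chain} is a finite sequence of consecutive links, and
$|z-z'|_{\dot X}$ is the infimum of the lengths of the chains from $z$ to $z'$.
We denote by $C_i^\circ$ the open cone $C(Y_i)\setminus Y_i$, and by $U$ the
complement of the apices in $\dot X$.

\subsection{Comparison with the base and with the graph}

\begin{lemm}\label{compare}
Let $\lambda=\pi\sinh r_0/(2r_0)$, and let $d$ be the metric of $\Gamma_L$ for
some $L>0$. Let $x,x'\in X$.
\begin{enumerate}
\item If $|x-x'|_{\dot X}<2r_0$, then
$|x-x'|_{\dot X}\leq|x-x'|\leq\lambda|x-x'|_{\dot X}$.
\item In all cases,
\[
\frac{|x-x'|_{\dot X}}{L+2r_0}\leq d(x,x')\leq
\Big(\frac\lambda L+\frac3{2r_0}\Big)|x-x'|_{\dot X}+1 .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Take a chain of length $\ell$ from $x$ to $x'$. By the triangle inequality in
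the cones, we may assume that all its points are in $X$. Call a link
\emph{long} if it is measured in a cone and $\theta=\pi$; its length is then
$2r_0$. Any other link, with ends $y,y'$ and length $D$, satisfies
$|y-y'|\leq\lambda D$. For a link of $X$ this holds because $\lambda\geq1$. In
a cone, \eqref{cone} and the convexity of $\sinh$ on $[0,r_0]$ give
\[
|y-y'|=\theta\sinh r_0\leq\pi\sin\frac\theta2\,\sinh r_0
=\pi\sinh\frac D2\leq\lambda D .
\]
If $\ell<2r_0$ there is no long link, and the first point follows.

In general there are $m\leq\ell/(2r_0)$ long links, and the ends of each are at
distance at most $2$ in $\Gamma_L$. They separate $m+1$ subchains, to whose
ends we apply the inequality
\begin{equation}\label{subdivide}
d(y,y')\leq|y-y'|/L+1,
\end{equation}
obtained by subdividing a geodesic of $X$. Thus
$d(x,x')\leq\lambda\ell/L+3m+1$. Conversely, a path of $n$ edges from $x$ to
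$x'$ yields a chain with $n$ links of length less than $L$ in $X$, and at most
$n$ links in cones.
\end{proof}

\begin{lemm}\label{topology}
The function $|\cdot|_{\dot X}$ is a metric. It induces the original topology
on $X$ and on the sets $C_i^\circ$, which are open. The maps
$q_t(y,r)=(y,(1-t)r+tr_0)$, extended by the identity on $X$, form a deformation
retraction of $U$ onto $X$.
\end{lemm}

\begin{proof}
Extend the radial coordinate $r$ to $\dot X$ by $r=r_0$ on $X$. Its variation
along a link is at most the length of the link. So a chain which starts at
$z\in C_i^\circ$ and is shorter than $r_0-r(z)$ stays in $C_i^\circ$. The small
balls about $z$ are therefore the same in $\dot X$ and in $C(Y_i)$. Together
with Lemma~\ref{compare}(1), this proves the first two assertions, and the
continuity of $(z,t)\mapsto q_t(z)$ where $z\notin X$. Continuity at a point
$x\in X$ follows from
$|q_t(z)-z|_{\dot X}\leq r_0-r(z)\leq|z-x|_{\dot X}$.
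\end{proof}

\section{Small cancellation theory}\label{sec:sc}

\subsection{Statement of the theorems}

Let $G$ act by isometries on $X$. As in \cite{Cou11}, the action is
\emph{proper} if each point is the centre of a ball $B$ such that $gB$ meets
$B$ for only finitely many $g\in G$.

\begin{defi}[Rotation family]
A rotation family $(Y_i,H_i)_{i\in I}$ consists of a $G$-set $I$, pairwise
distinct non-empty subsets $Y_i$ of $X$, and finite index normal subgroups
$H_i$ of $\Stab(Y_i)$, such that $Y_{gi}=gY_i$ and $H_{gi}=gH_ig^{-1}$ for all
$g\in G$ and $i\in I$.
\end{defi}

Given such a family in a $\delta$-hyperbolic space, we define $\Delta$ by
\eqref{Delta}. We let $\rho$ be a positive number such that $|x-hx|\geq\rho$
for all $x\in X$, $i\in I$ and $h\in H_i\setminus\{1\}$. The group $G$ acts on
$\dot X$ by isometries, through $g(y,r)=(gy,r)$. Let $N$ be the subgroup
generated by the $H_i$. We put $\bar G=G/N$ and $\bar X=\dot X/N$, the distance
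between two orbits being the infimum of the distances between their points.

\begin{theo}[Very small cancellation theorem]\label{main}
Assume that $X$ is geodesic, simply connected and $\delta$-hyperbolic, that $G$
acts properly, that the $Y_i$ are strongly quasi-convex, and that
$\delta\leq10^{-4}\rho$ and $\Delta\leq10^{-2}\rho$. Then the following holds
for every $r_0>0$.
\begin{enumerate}
\item The group $N$ acts freely on $X$, and $N\cap\Stab(Y_i)=H_i$ for all $i$.
For some set $J$ of representatives of $I/N$, the group $N$ is the free product
of the $H_j$ with $j\in J$.
\item The space $\bar X$ is a simply connected, hyperbolic metric space, on
which $\bar G$ acts properly by isometries. Its hyperbolicity constant depends
only on $r_0$ and $\rho$.
\item If $I/G$ is finite and the actions of $G$ on $X$ and of each $H_i$ on
$Y_i$ are co-compact, then $\bar X/\bar G$ is compact and $\bar G$ is
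hyperbolic.
\end{enumerate}
\end{theo}

\begin{theo}[Asphericity theorem]\label{asph}
Under the assumptions of Theorem~\ref{main}, if $X$ and all the $Y_i$ are
contractible, then $\bar X$ is contractible.
\end{theo}

\paragraph{Remarks:} These statements contain those of \cite{Cou11}, for the
following reasons.
\begin{itemize}
\item The assumptions are invariant under rescaling. One may therefore
normalise $X$ so that $\rho=2\pi\sinh r_0$, as is done there.
\item In \cite{Cou11}, $\bar X$ is defined as the universal cover of the
orbifold $\dot X/G$, whose charts are $U$ and the $C_i^\circ/H_i$. We show
below that $U\to U/N$ is a covering and that $C_i^\circ/H_i$ embeds in
$\dot X/N$. So this orbifold is the quotient of the simply connected space
$\dot X/N$ by $\bar G$, and the two definitions agree.
\item The chain metric of $\dot X$ is eventually replaced there by the
associated length metric. Lemma~\ref{compare}(2) holds for this metric too: it
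is larger, and two points of a cone are joined by two radii. Our proof of
hyperbolicity therefore applies to both metrics.
\item The asphericity theorem of \cite{Cou11} assumes that every closed ball of
$X$, or of $Y_i$, contracts within a larger ball of the same space. This
implies that these spaces are contractible. Indeed, a normal space is
contractible if it is the union of open sets $O_n$ such that
$\overline{O_n}\subset O_{n+1}$ and $O_n$ contracts to a point in $O_{n+1}$
\cite[Th.~1]{AE}.
\end{itemize}

\subsection{Proof of the very small cancellation theorem}

Let $L=\rho/250$ and $\Gamma=\Gamma_L$. The group $G$ acts on $\Gamma$. We put
$H_x=\{1\}$ for $x\in X$, so that the points of $X$ are regular vertices. Let
$\bar\Gamma$ be the graph with vertex set $V/N$, in which two distinct orbits
are adjacent if they contain adjacent vertices. Since paths lift, its metric on
vertices is $\bar d$.

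\subsubsection*{The action on the graph}

\begin{lemm}\label{conditionR}
Condition (R) holds in $\Gamma$, and $\bar\Gamma$ is $10$-hyperbolic.
\end{lemm}

\begin{proof}
Rescaling $X$ and $\rho$ together does not change $\Gamma$. In this proof we
may thus assume that $\rho=10^4$, so that $L=40$, $\delta\leq1$ and
$\Delta\leq100$.

Let $i\in I$. Since $H_i$ acts freely on $X$, there is a projection $p$ onto
$Y_i$ which commutes with $H_i$. Suppose that $\angle_i(w,hw)\leq8$ for a
vertex $w\neq i$ and some $h\in H_i$, and pick $y\in Y_w$. Applying
Proposition~\ref{bgi} to each of the geodesics joining $w$ to $hw$, we get
\[
|p(y)-hp(y)|=|p(y)-p(hy)|\leq8\cdot1108<\rho .
\]
Hence $h=1$, which proves (R). By Propositions~\ref{hypgraph} and~\ref{lift},
the subset $X/N$ of $\bar\Gamma$ is $4$-hyperbolic. Every point of $\bar\Gamma$
is within $3/2$ of this subset, so $\bar\Gamma$ is $10$-hyperbolic.
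\end{proof}

Point (1) of the theorem now follows from Theorem~\ref{pingpong}, with $o\in X$
and $J=T\cap I$.

\subsubsection*{Properness}

Every $z\in\dot X$ has the following two properties: its stabiliser has finite
image in $\bar G$, and for some $\varepsilon>0$ the elements of $G$ which move
$z$ by less than $\varepsilon$ fix $z$. For an apex, this is because
$\Stab(Y_i)/H_i$ is finite and distinct apices are at least $r_0$ apart. For
$z\in U$, it is because $G$ acts properly on $U$, the map $q_1:U\to X$ being
continuous and equivariant.

It follows that each $N$-orbit is uniformly discrete, hence closed. So $\bar X$
is a metric space, and it carries the quotient topology. An element of $\bar G$
which moves $\bar z$ by less than $\varepsilon$ has a preimage fixing $z$.
Hence $\bar G$ acts properly on $\bar X$.

\subsubsection*{Hyperbolicity}

The inequalities of Lemma~\ref{compare}(2) pass to the quotients by $N$. The
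set $X/N$ is $r_0$-dense in $\bar X$ and $3/2$-dense in $\bar\Gamma$. Hence
$\bar X$ and $\bar\Gamma$ are quasi-isometric, with constants depending only on
$r_0$ and $\rho$.

To obtain a length space, join any two points of $\bar X$ at distance
$D\in(0,2r_0]$ by a segment of length $D$. Every chain can be subdivided into
links of length at most $2r_0$. So the resulting metric graph contains $\bar X$
isometrically, as an $r_0$-dense subset. It is hyperbolic, being
quasi-isometric to $\bar\Gamma$. Thus $\bar X$ is hyperbolic.

\subsubsection*{Homotopy type}

Since $N$ acts freely on $X$, it acts freely on $U$, as one sees by applying
$q_1$. These actions are proper, so $U\to U/N$, $X\to X/N$ and
$Y_i\to Y_i/H_i$ are coverings.

\begin{lemm}\label{model}
The space $\bar X$ is homotopy equivalent to the space $K$ obtained from $X/N$
by attaching a topological cone along each of the maps $Y_j/H_j\to X/N$, for
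$j\in J$.
\end{lemm}

\begin{proof}
Since $N\cap\Stab(Y_j)=H_j$, the space $\bar X$ is covered by the two open sets
\[
A=U/N\quad\text{and}\quad B=\bigsqcup_{j\in J}C_j^\circ/H_j,
\qquad\text{with}\quad A\cap B=\bigsqcup_{j\in J}(Y_j/H_j)\times(0,r_0).
\]
A metric space covered by two open sets $A$ and $B$ is homotopy equivalent to
the double mapping cylinder of $A\leftarrow A\cap B\to B$. The homotopy type of
this cylinder is unchanged if the three spaces are replaced through homotopy
equivalences commuting with the arrows \cite[Prop.~4G.1 and~4G.2]{Hat02}. The
map $q_1$ induces such equivalences from $A$ to $X/N$ and from $A\cap B$ to
$\bigsqcup Y_j/H_j$, and each $C_j^\circ/H_j$ contracts radially to its apex.
The new double mapping cylinder is $K$.
\end{proof}

As $X$ is simply connected, $\pi_1(X/N)=N$. As $Y_j$ is path-connected, the
image of $\pi_1(Y_j/H_j)$ in $N$ is $H_j$, up to conjugacy. These subgroups
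generate $N$. By van Kampen's theorem $K$ is simply connected, and so is
$\bar X$. This completes the proof of (2).

\subsubsection*{The co-compact case}

Under the assumptions of (3), the space $\bar X/\bar G=\dot X/G$ is covered by
continuous images of $X/G$ and of finitely many sets $(Y_i/H_i)\times[0,r_0]$.
Hence it is compact.

Give $X/N$ the length metric induced by that of $X$. The action of $\bar G$ on
this space is proper and co-compact. By the \v Svarc--Milnor lemma
\cite[Prop.~I.8.19]{BH99}, $\bar G$ is finitely generated and quasi-isometric
to $X/N$. The images of the $Y_i$ in $X/N$ have diameters bounded by some $M$,
so the metric of $X/N$ is at most $(L+M)\bar d$. Together with
\eqref{subdivide}, this shows that $X/N$ is quasi-isometric to $\bar\Gamma$.
Therefore $\bar G$ is hyperbolic.\qed

\subsection{Proof of the asphericity theorem}

The spaces $X/N$ and $Y_j/H_j$ have the homotopy types of CW complexes $K(N,1)$
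and $K(H_j,1)$. This is immediate when they are themselves complexes. In
general it is A.~Dold's theorem that a principal bundle with paracompact base
and contractible total space is universal \cite[Th.~7.5]{Dol63}.

Since $N$ is the free product of the $H_j$, a model for $K(N,1)$ is obtained by
joining each $K(H_j,1)$ to a common vertex by one edge
\cite[Th.~1B.11]{Hat02}. Maps between aspherical complexes are determined up to
homotopy by their effect on fundamental groups \cite[Prop.~1B.9]{Hat02}. So the
maps $Y_j/H_j\to X/N$ correspond to the inclusions of the $K(H_j,1)$ in this
model. Hence the space $K$ of Lemma~\ref{model} is homotopy equivalent to a
disjoint union of cones, each joined to a common vertex by one edge. This
complex is contractible.\qed

\section{Examples of aspherical complexes}\label{sec:ex}

We finish with the examples of \cite[Section~5]{Cou11}, which we obtain by the
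same method. Let $X$ be the real, complex or quaternionic hyperbolic space
$\HH_n$, let $\delta>0$ be a hyperbolicity constant for it, and let $\Lambda$
be $SO(n,1)$, $SU(n,1)$ or $Sp(n,1)$ accordingly. Let $Y$ be the subspace
$\HH_k$, and let $\Lambda'$ be $SO(k,1)$, $SU(k,1)$ or $Sp(k,1)$. In the
complex case we also allow $Y=\HH_n(\R)$ and $\Lambda'=SO(n,1)$.

We use two facts about a finitely generated subgroup $G$ of $GL_m(\R)$. It is
residually finite, by Malcev's theorem. Its intersection with an algebraic
subgroup is an intersection of finite index subgroups of $G$, by a result of
N.~Bergeron \cite[Lemme principal]{Ber00}.

\begin{theosec}\label{lattices}
Let $G$ be a uniform lattice of $\Lambda$ such that $H=G\cap\Lambda'$ is a
uniform lattice of $\Lambda'$. There are finite index subgroups
$G_2\triangleleft G_1$ of $G$, with $H\subset G_1$, such that the following
holds for $H_2=H\cap G_2$.
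\begin{enumerate}
\item For $g\in G_1\setminus H$, the sets $gY^{+20\delta}$ and $Y^{+20\delta}$
are disjoint.
\item The group $G_1/\nc{H_2}$ acts properly and co-compactly on a contractible
hyperbolic space. The quotient is $X/G_1$ with a cone attached along $Y/H$.
\item The space $X/G_2$ with a cone attached along $Y/H_2$ is a classifying
space for the hyperbolic group $G_2/\nc{H_2}$.
\end{enumerate}
The normal closures are taken in $G_1$ and $G_2$ respectively.
\end{theosec}

\begin{proof}
Write $Y=HZ$ with $Z$ compact. The set $E$ of elements $g\in G$ such that
$\dist(gZ,Z)\leq40\delta+1$ is finite, and $\dist(gY,Y)\leq40\delta$ implies
$g\in HEH$. By Bergeron's result, there is a finite index subgroup $G_1$
containing $H$ such that $G_1\cap E\subset H$. This proves (1), and shows that
$H$ is the stabiliser of $Y$ in $G_1$.

Put $\rho=10^4\delta$. The action of $G_1$ is proper and co-compact, so the
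elements which move some point by less than $\rho$ fall into finitely many
conjugacy classes. By residual finiteness, some finite index normal subgroup
$G_2$ of $G_1$ contains none of these elements except $1$.

For $a=1,2$, the pairs $(gY,gH_2g^{-1})$ with $g\in G_a/(H\cap G_a)$ form a
rotation family for $G_a$, with $\Delta=0$. The spaces $X$ and $Y$ are
contractible and $Y$ is convex, so Theorems~\ref{main} and~\ref{asph} apply.
The case $a=1$ gives (2). For $a=2$, the group $G_2$ acts freely on $U$, and
the stabilisers of the apices lie in $N$. Hence $G_2/N$ acts freely and
properly on the contractible space $\bar X$, which gives (3).
\end{proof}

\end{document}
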